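\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{The Torsion of the Homflypt Skein Module of $S^1\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

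\begin{abstract}
Let $S(S^1\times S^2)$ be the Homflypt skein module of $S^1\times S^2$ over a commutative ring $k$ with parameters $x,v,s$. Assuming that the elements $s^{2n}-1$ are invertible, P.~Gilmer and J.~Zhong determined its free part and left open whether it has torsion. Under the same assumption we compute the whole module. It is a direct sum of cyclic modules, and the torsion summands are indexed by pairs of rectangles of equal perimeter. We then drop the assumption. Over any $k$, the empty link generates the module if and only if all the elements $v^2-s^{2N}$ are invertible. Over any field of characteristic zero, roots of unity included, we give a basis indexed by pairs of Jantzen--Seitz partitions. Over the universal ground ring the module is not a direct sum of cyclic modules, in contrast with the Kauffman bracket skein module.
\end{abstract}

\maketitle

\section{Introduction}

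J.~Hoste and J.~Przytycki \cite{HP} proved that the Kauffman bracket skein module of $S^1\times S^2$ is $\Z[A^{\pm1}]\oplus\bigoplus_{i\ge1}\Z[A^{\pm1}]/(1-A^{2i+4})$. P.~Gilmer and J.~Zhong \cite{GZ} took up the same problem for the Homflypt skein module and found its free part. In this paper we find the torsion.

Throughout, $k$ is a commutative ring with units $x,v,s$ such that $z=s-s^{-1}$ is also a unit. We put $q=s^2$ and $\delta=(v^{-1}-v)/z$.

\begin{Def}
{\bf The Homflypt skein module.} For an oriented $3$-manifold $M$, the $k$-module $S(M)$ has one generator for each isotopy class of framed oriented links in $M$, the empty link $\phi$ included. The relations are
$$x^{-1}L_+-xL_-=zL_0,\qquad L\text{ with a positive twist}=xv^{-1}L,\qquad L\sqcup O=\delta L.$$
\end{Def}

This construction commutes with change of ground ring. We write $S=S(S^1\times S^2)=\bigoplus_{d\in\Z}S_d$, where $S_d$ is spanned by the links in the homology class $d$.

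Suppose that $k$ is a subring of the field of rational functions in $x,v,s$ in which all $s^{2n}-1$, $n>0$, are invertible. Gilmer and Zhong proved that $k\phi$ is free, that $S/k\phi$ is torsion, and that $S=k\phi$ if all $v^4-s^{2m}$ are invertible \cite[Theorems 2 and 3]{GZ}. They left open whether the torsion is nonzero. M.~Lavrov and D.~Rutherford \cite{LR} showed that the resulting link invariant is a Laurent polynomial, which implies that $k\phi$ is always a direct summand. I.~Diamantis \cite{Di} studied the unframed module by braid methods. He states a decomposition into $k\phi$ and a torsion module over a Laurent polynomial ring, and leaves an explicit presentation of the torsion as an open problem.

Our first theorem determines $S$ under the standing hypothesis of \cite{GZ}. We write $A^{\oplus\infty}$ for a countably infinite direct sum of copies of $A$.

\begin{Thm}\label{T1}
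If $s^{2n}-1$ is invertible in $k$ for all $n>0$, then
\begin{align*}
S_0&\cong k\ \oplus\ \bigoplus_{N\in\Z}\bigl(k/(v^2s^{2N}-1)\bigr)^{\oplus\infty},\\
S_d&\cong\bigoplus_{N,j\in\Z,\ Nj=d}\bigl(k/(v^2s^{2N}-1,\ x^{2d}s^{2j}-1)\bigr)^{\oplus\infty}\qquad(d\ne0).
\end{align*}
\end{Thm}

\noindent Section 4 proves a finer form, in which the summands are indexed by pairs of rectangles of equal perimeter. The skein module of unframed links is the case $x=v$. There $x^{2d}s^{2j}-1$ becomes $s^{2j(1-N^2)}-1$, and we obtain:

\begin{Cor}
If in addition $x=v$, then $S_d\cong\bigl(k/(v^2-s^2)\oplus k/(v^2-s^{-2})\bigr)^{\oplus\infty}$ for every $d\neq0$.
\end{Cor}

The remaining theorems make no assumption on $s^{2n}-1$ for $n>1$. We write $S=k\phi\oplus\cT$, where $\cT$ is the kernel of the Gilmer--Zhong invariant (see Lemma \ref{eps}).

\begin{Thm}\label{T2}
Let $k$ be arbitrary.

(i) Every element of $\cT$ is annihilated by a product of elements $v^2-s^{2N}$, $N\in\Z$.

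(ii) $S=k\phi$ if and only if $v^2-s^{2N}$ is invertible for every $N\in\Z$. Otherwise $S$ is not finitely generated.
\end{Thm}

Now let $k$ be a field, and let $e\in\{2,3,\dots,\infty\}$ be the multiplicative order of $q$. Write a nonempty partition as $\lambda=(l_1^{a_1},\dots,l_b^{a_b})$ with $l_1>\dots>l_b>0$ and $a_i>0$. Let $p(\lambda)=\sum a_i$ be its number of rows, and let $c(\lambda)=l_1-a_1$. Put $p(\emptyset)=0$. One calls $\lambda$ a {\em Jantzen--Seitz partition} if all $a_i<e$ and
\begin{equation}\label{JS}
q^{\,l_i-l_{i+1}+a_i+a_{i+1}}=1\qquad(1\le i<b).
\end{equation}
For $e=\infty$ these are the rectangles.

\begin{Def}
{\bf Admissible pairs.} Let $\lambda,\mu$ be partitions and $d=|\lambda|-|\mu|$. The pair $(\lambda,\mu)$ is admissible if the following three conditions hold.

(a) $\lambda$ is empty, or it is Jantzen--Seitz and $q^{c(\lambda)}=v^2x^{-2d}$.

(b) $\mu$ is empty, or it is Jantzen--Seitz and $q^{c(\mu)}=v^2x^{2d}$.

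(c) $v^2=q^{-p(\lambda)-p(\mu)}$ or $x^{2d}=q^{p(\lambda)-p(\mu)}$.
\end{Def}

Let $y_\lambda$ be a primitive idempotent of the Hecke algebra which does not annihilate the simple module $D^\lambda$. Let $Q_{\lambda,\mu}$ consist of the closure of $y_\lambda$ in $S^1\times D^2\subset S^1\times S^2$ and, beside it, the closure of $y_\mu$ running in the opposite direction.

\begin{Thm}\label{T3}
If $k$ is a field of characteristic zero, the elements $Q_{\lambda,\mu}$ with $(\lambda,\mu)$ admissible form a basis of $S$.
\end{Thm}

\noindent These elements are linearly independent over every field. Section 7 has an example in characteristic $3$ where they do not span.

In view of \cite{HP} and Theorem \ref{T1}, one would hope for a decomposition into cyclic modules over the universal ring. There is none.

\begin{Thm}\label{T4}
For $k=\Z[x^{\pm1},v^{\pm1},s^{\pm1},z^{-1}]$, the module $S$ is not a direct sum of cyclic modules. The same holds for the unframed module over $\Z[v^{\pm1},s^{\pm1},z^{-1}]$, and hence over $\Z[v^{\pm1},z^{\pm1}]$.
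\end{Thm}

\noindent We do not determine the isomorphism type of $S$ over these rings. Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in sections 5, 6 and 7.

{\em Remark.} The induction on the number of strands, two of our three relations, and the reduction to rectangles already occur in \cite[\S5]{GZ}, where they give upper bounds. To get lower bounds we find all the relations of leading order. We then show that every representation in which they hold extends to a link invariant.

\section{Relations for the Homflypt skein module of $S^1\times S^2$}

\subsection{The Hecke category}
The objects of the Hecke category $\cH$ are the words in the letters $\up,\dn$. The module $\cH(X,Y)$ is the skein module of framed oriented tangles in $D^2\times I$ with $X$ at the bottom and $Y$ at the top. Let $|X|$ be the length of $X$, and let $\deg X$ be the number of letters $\up$ minus the number of letters $\dn$. Then $\cH(X,Y)=0$ unless $\deg X=\deg Y$.

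Call a tangle {\em layered} if it consists of arcs which, away from their endpoints, lie in distinct planes parallel to the page. One layered tangle for each orientation-compatible matching of the endpoints gives a basis of $\cH(X,Y)$. This is due to V.~Turaev \cite{T90}; see also \cite[Theorem 1.2]{B17}.

The endomorphism algebras of $\up^n$ and $\dn^n$ are both the Hecke algebra $H_n$. Its generators are $T_i=x^{-1}\sigma_i$, where $\sigma_i$ is a positive crossing, and $T_i^2=zT_i+1$. The Jucys--Murphy elements are $J_1=1$ and $J_{i+1}=T_iJ_iT_i$.

Let $X_{n,m}=\dn^m\up^n$, so that $H_n\otimes H_m\subset\End(X_{n,m})$. We write $J_i$ and $J'_i$ for the Jucys--Murphy elements of the first and second factors. Every word is isomorphic to some $X_{n,m}$ by a braid in which only oppositely oriented strands cross.

Call an endomorphism of $X$ {\em short} if it is a linear combination of morphisms factoring through shorter words. The short endomorphisms of $X_{n,m}$ form an ideal complementary to $H_n\otimes H_m$; see \cite[\S5]{B17}. So for $X\cong X_{n,m}$ we have a quotient map $\End(X)\to H_n\otimes H_m$, which we indicate by $\equiv$. In this quotient, switching a crossing between oppositely oriented strands of a braid only costs a factor $x^{\pm2}$, because the smoothing is short.

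\begin{Lem}\label{rescale}
For $\eta=\pm1$, the Hecke categories with parameters $(x,\eta v,s)$ and $(1,v,s)$ are isomorphic by a functor which is the identity on objects and on each $H_n\otimes H_m$.
\end{Lem}

\begin{proof}
Multiply a generic diagram by $x^w\eta^a$, where $w$ is its writhe and $a$ is the number of local extrema traversed from right to left. This factor is multiplicative and invariant under framed isotopy. The parity of $a$ is the same for $L_+,L_-,L_0$, and it changes when a curl or a circle is added. Hence the two sets of skein relations correspond.
\end{proof}

\subsection{Sliding over the $2$-handle}
For a linear category or an algebra, let $\Tr$ denote the direct sum of all endomorphism modules modulo the relations $fg=gf$. Closing tangles identifies $\Tr(\cH)$ with $S(S^1\times D^2)$.

Let $\Delta_X\in\End(X\up)$ and $\Delta'_X\in\End(X\dn)$ be the squares of the braiding, in which the last strand goes once around all the others. For $u\in\cH(X\up,Y\up)$, let $\ptr(u)\in\cH(X,Y)$ be the result of closing the last strand on the right. Put
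$$\rho(u)=\ptr(\Delta_Yu)-\ptr(u).$$
By naturality of the braiding, $\rho((f\otimes1)u(g\otimes1))=f\rho(u)g$. Thus the morphisms $\rho(u)$ form an ideal $\cN$ of $\cH$.

\begin{Prop}\label{trace}
$S\cong\Tr(\cH/\cN)$.
\end{Prop}

\begin{proof}
Let two points $A,B$ divide a meridian of $S^1\times D^2$ into two arcs. By \cite[Corollary 2]{GZ}, $S$ is the quotient of $S(S^1\times D^2)$ in which the two closures by these arcs of any relative link with endpoints $A,B$ are identified. Cut the solid torus along a meridian disk disjoint from the arcs, and slide $A$ and $B$ to the bottom and the top. The relative links become the tangles $u\in\End(X\up)$. The two closures become the closures of $\ptr(u)$ and $\ptr(\Delta_Xu)$.
\end{proof}

For $n,m\ge0$ put $d=n-m$, $\alpha=v^2x^{-2d}$ and $\beta=v^2x^{2d}$. Define a central element of $H_n\otimes H_m$ by
$$\Theta=\Bigl(1+\alpha+z^2\sum_{i=1}^nJ_i\Bigr)-v^2\Bigl(1+\beta^{-1}+z^2\sum_{i=1}^m(J'_i)^{-1}\Bigr).$$
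Let $B_{n,m}$ be the quotient of $H_n\otimes H_m$ by the relations
\begin{equation}\label{rel}
J_n=\alpha\ \ (\text{if }n>0),\qquad J'_m=\beta\ \ (\text{if }m>0),\qquad \Theta=0.
\end{equation}
Note that $B_{0,0}=k$.

\begin{Prop}\label{top}
For $X=X_{n,m}$, the quotient of $H_n\otimes H_m$ by the image of $\cN(X,X)$ is $B_{n,m}$.
\end{Prop}

\begin{proof}
It is enough to consider $\rho(u)$ for one layered tangle $u\in\End(X\up)$ for each matching. Call the last bottom and top endpoints $A$ and $B$, and put the arcs which end there in front.

Suppose $A$ and $B$ are both joined to the top copy of $X$. Then some arc has both ends on the bottom copy. Putting that arc at the back gives $u=u'(g\otimes1)$, where $g$ maps $X$ to a shorter word. So $\rho(u)\equiv0$. The same holds if both are joined to the bottom copy.

In the other cases $u=(f\otimes1)u_0(g\otimes1)$, where $u_0$ is one of the following.
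\begin{enumerate}
\item The crossing $\sigma^{-1}$ of the last two strands of $Y\up\up$, with $Y\up\cong X$. This occurs if $A$ is joined to the top copy of $X$ and $B$ to the bottom copy.
\item The cap followed by a cup, $E$, on the last two letters of $Y\dn\up$, with $Y\dn\cong X$. This occurs if $A$ is joined to the bottom copy and $B$ to the top copy.
\item The identity of $X\up$. This occurs if $A$ is joined to $B$.
\end{enumerate}
So the image of $\cN(X,X)$ is the ideal generated by these elements $\rho(u_0)$. To compute them, we switch crossings between oppositely oriented strands and get
$$\Delta_Y\equiv x^{2\deg Y}J_n\ \text{ if }Y\up\cong X,\qquad \Delta'_Y\equiv x^{-2\deg Y}J'_m\ \text{ if }Y\dn\cong X.$$

(1) Since $\Delta_{Y\up}=\sigma(\Delta_Y\otimes1)\sigma$, we have
$$\rho(\sigma^{-1})=xv^{-1}\Delta_Y-x^{-1}v\equiv x^{2d-1}v^{-1}(J_n-\alpha).$$

(2) Let $\theta$ denote the framed full twist. Then
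$$\theta_{Y\dn\up}=(xv^{-1})^2(\Delta'_Y\otimes1)\Delta_{Y\dn}(\theta_Y\otimes1\otimes1),\qquad \theta_{Y\dn\up}E=(\theta_Y\otimes1\otimes1)E.$$
Hence $\Delta_{Y\dn}E=x^{-2}v^2(\Delta'_Y\otimes1)^{-1}E$. As $\ptr(E)=1$, we get
$$\rho(E)=x^{-2}v^2(\Delta'_Y)^{-1}-1\equiv\beta(J'_m)^{-1}-1.$$

(3) For any word $Y$ let $M_Y=\ptr(\Delta_Y)$. This is a meridian loop around $Y$, and the computation is that of H.~Morton and R.~Hadji \cite{MH}. We have $M_\emptyset=\delta$. Switching one crossing of the loop with the last strand gives
$$M_{Y\up}=x^2(M_Y\otimes1+zv^{-1}\Delta_Y),\qquad M_{Y\dn}=x^{-2}\bigl(M_Y\otimes1-zv(\Delta'_Y)^{-1}\bigr).$$
By induction $M_X\equiv x^{2d}\bigl(\delta+zv^{-1}\sum J_i-zv\sum(J'_i)^{-1}\bigr)$. Since $zv\delta=1-v^2$, it follows that $\rho(1)=M_X-\delta\equiv x^{2d}(zv)^{-1}\Theta$.
\end{proof}

Let $F_\ell\subset S$ be spanned by the closures of endomorphisms of words of length at most $\ell$, with $F_{-1}=0$. The closure of a short endomorphism of such a word lies in $F_{\ell-1}$. So closure induces a surjection
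\begin{equation}\label{upper}
\bigoplus_{n+m=\ell}\Tr(B_{n,m})\twoheadrightarrow F_\ell/F_{\ell-1}.
\end{equation}

\subsection{Linear functionals on $S$}
Suppose a linear functor from $\cH$ to free $k$-modules of finite rank annihilates $\cN$. By Proposition \ref{trace}, taking traces defines a linear map $S\to k$. The first example recovers the invariant of \cite{GZ,LR}.

\begin{Lem}\label{eps}
There is a linear map $\varepsilon:S\to k$ with $\varepsilon(\phi)=1$ which vanishes on $S_d$ for $d\ne0$. Hence $S=k\phi\oplus\cT$ with $k\phi\cong k$ and $\cT=\ker\varepsilon$.
\end{Lem}

\begin{proof}
Use the functor $Y\mapsto\cH(\emptyset,Y)$. It annihilates $\cN$ because $\cN(\emptyset,Y)=0$. Indeed, if the bottom disk carries no endpoints, one closing arc can be swept across it to the other.
\end{proof}

The second example uses the standard way of extending a module from one object to a whole category; compare \cite[\S5]{B17}.

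\begin{Lem}\label{ext}
Let $k$ be a field and $V$ a finite-dimensional $B_{n,m}$-module. There is a linear map $\chi_V:S\to k$ with the following properties.

(1) On the closure of $f\in H_n\otimes H_m$, its value is the trace of $f$ on $V$.

(2) It vanishes on $F_{n+m-1}$, and on $S_d$ for $d\ne n-m$.
\end{Lem}

\begin{proof}
Let $X=X_{n,m}$, and regard $V$ as an $\End(X)$-module. Let $L_V(Y)$ be the image of
\begin{equation}\label{LV}
\cH(X,Y)\otimes_kV\to\Hom_k(\cH(Y,X),V),\qquad f\otimes w\mapsto(g\mapsto gfw).
\end{equation}
The map is natural in $Y$, so $L_V$ is a functor to finite-dimensional vector spaces. Let $\nu\in\cN(Y,Y')$. For $f\in\cH(X,Y)$ and $g\in\cH(Y',X)$, the element $g\nu f$ lies in $\cN(X,X)$, so it kills $V$ by Proposition \ref{top}. Thus $L_V$ annihilates $\cN$. Let $\chi_V$ be its trace.

We have $L_V(X)\cong V$, which gives (1). If $|Y|<|X|$ or $\deg Y\ne\deg X$, the map \eqref{LV} is zero, which gives (2).
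\end{proof}

\section{Preliminaries for Hecke algebra modules}

The cell in row $i$ and column $j$ of a Young diagram has content $cn=j-i$. A cell is {\em extreme} if it can be removed from the diagram, and {\em addable} if it can be added. Let $W^\lambda$ be the Specht module. It is defined and free over $\Z[s^{\pm1}]$, and $T_i$ acts on $W^{(n)}$ as $s$. Let $\cR$ be obtained from $\Z[s^{\pm1}]$ by inverting all $q^n-1$, $n>0$. The next two propositions are known.

\begin{Prop}[{\cite{DJ,Bl}; see \cite[\S3]{GZ}}]\label{semi}
Over $\cR$ we have $H_n=\prod_{|\lambda|=n}\End(W^\lambda)$. Each $W^\lambda$ has a basis over $\cR$ indexed by standard tableaux, on which $J_i$ acts diagonally. The eigenvalue is $q^{cn}$ for the cell containing $i$.
\end{Prop}

It follows that, over any ground ring, $\sum J_i^{\pm1}$ acts on $W^\lambda$ as $\sum_{\text{cells}}q^{\pm cn}$. Likewise $J_n$ acts as $q^{c(\lambda)}$ if $\lambda$ is a rectangle.

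\begin{Prop}\label{simple}
Let $k$ be a field in which $q\ne1$ has order $e$.

(1) {\rm\cite{DJ}} The simple $H_n$-modules $D^\lambda$ are absolutely simple. They are indexed by the partitions of $n$ in which each part occurs fewer than $e$ times. Each $D^\lambda$ is a quotient of $W^\lambda$, and its character is an integral combination of Specht characters.

(2) {\rm\cite{B98}, \cite[Proposition 5.20]{CR}} For $n>0$, the element $J_n$ acts on $D^\lambda$ as a scalar if and only if $\lambda$ is a Jantzen--Seitz partition. The scalar is $q^{c(\lambda)}$.
\end{Prop}

\noindent Part (2) is a case of the modular branching rule. The algebra $\End_{H_{n-1}}(D^\lambda)$ is generated by $J_n$, and its dimension is the number of normal cells of $\lambda$. The highest extreme cell is always normal, and it is the only normal cell exactly when \eqref{JS} holds. See also \cite{FLOTW}.

\begin{Lem}\label{theta}
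Let $k$ be arbitrary, $|\lambda|=n$ and $|\mu|=m$. Suppose that $\lambda$ is empty, or satisfies \eqref{JS} and $q^{c(\lambda)}=\alpha$. Suppose the same for $\mu$ and $\beta$. Put $p=p(\lambda)$ and $p'=p(\mu)$. Then $\Theta$ acts on $W^\lambda\otimes W^\mu$ as
$$q^{-p}\,(1-v^2q^{p+p'})(1-x^{-2d}q^{p-p'}).$$
\end{Lem}

\begin{proof}
We claim that
\begin{equation}\label{cont}
1+\alpha+z^2\sum_{\text{cells of }\lambda}q^{cn}=q^{-p}+\alpha q^p.
\end{equation}
This is clear if $\lambda$ is empty. For any diagram,
$$1+z^2\sum_{\text{cells}}q^{cn}=\sum_{\text{addable}}q^{cn}-\sum_{\text{extreme}}q^{cn},$$
since adding a cell of content $c$ changes both sides by $q^{c+1}-2q^c+q^{c-1}$.

Put $m_i=a_1+\dots+a_i$. The addable cells of $\lambda$ have contents $l_i-m_{i-1}$ for $1\le i\le b$, and $-p$. The extreme cells have contents $l_i-m_i$. By \eqref{JS}, the $i$th addable cell cancels the $(i+1)$st extreme cell for $i<b$. This leaves $q^{l_b-m_{b-1}}+q^{-p}-\alpha$. The product of the equations \eqref{JS} gives $q^{l_b-m_{b-1}}=\alpha q^p$, and \eqref{cont} follows.

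Apply \eqref{cont} also to $\mu$, with $q^{-1},\beta^{-1}$ in place of $q,\alpha$. Then $\Theta$ acts as $q^{-p}+\alpha q^p-v^2(q^{p'}+\beta^{-1}q^{-p'})$, which is the stated product.
\end{proof}

\begin{Prop}\label{indep}
Let $k$ be any field. The simple $B_{n,m}$-modules are the $D^\lambda\otimes D^\mu$ with $(\lambda,\mu)$ admissible, $|\lambda|=n$ and $|\mu|=m$. The $Q_{\lambda,\mu}$ with $(\lambda,\mu)$ admissible and $|\lambda|+|\mu|=\ell$ are linearly independent in $F_\ell/F_{\ell-1}$.
\end{Prop}

\begin{proof}
By Proposition \ref{simple}, the first two relations in \eqref{rel} hold on $D^\lambda\otimes D^\mu$ exactly when (a) and (b) hold. By Lemma \ref{theta}, the third is then equivalent to (c).

Let $V=D^\lambda\otimes D^\mu$ for an admissible pair of total size $\ell$. By Lemma \ref{ext}, $\chi_V$ is $1$ on $Q_{\lambda,\mu}$. It vanishes on $F_{\ell-1}$ and on the other elements listed.
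\end{proof}

\section{Proof of Theorem 1}

Let $I$ be the set of quadruples $\iota=(p,r,p',r')$ of nonnegative integers such that
$$p+r=p'+r'\qquad\text{and}\qquad|\iota|:=pr+p'r'>0.$$
To $\iota$ we attach the rectangles $\lambda=(r^p)$ and $\mu=((r')^{p'})$, one of which may be empty. With $d=pr-p'r'$, put
$$A_\iota=k/(v^2-q^{r'-p},\ x^{2d}-q^{p-p'}).$$
Only finitely many $\iota$ have a given value of $|\iota|$.

\medskip
\noindent{\bf Restatement of Theorem 1.} {\em If all $q^n-1$, $n>0$, are invertible, then $S\cong k\oplus\bigoplus_{\iota\in I}A_\iota$. The summand $A_\iota$ lies in $S_d$, and $F_\ell$ corresponds to $k\oplus\bigoplus_{|\iota|\le\ell}A_\iota$.}
\medskip

To recover Theorem \ref{T1}, put $N=p-r'$ and $j=p'-p$. Then $d=Nj$ and $A_\iota=k/(v^2s^{2N}-1,\,x^{2d}s^{2j}-1)$. Each pair $(N,j)$ comes from infinitely many $\iota$, namely $(b+N,\,b+j,\,b+N+j,\,b)$ for all large $b$. If $N=0$ and $j\ne0$, then $A_\iota=0$.

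By change of rings we may assume in this section that $k=\cR[x^{\pm1},v^{\pm1}]$. For every $\lambda$, let $y_\lambda$ be the Young idempotent, which is defined over $\cR$. The elements $Q_{\lambda,\mu}$, for all pairs of partitions, form a basis of $S(S^1\times D^2)$ \cite[Proposition 1.1]{GZ}.

\begin{Lem}\label{gr}
For $\ell>0$, we have $\bigoplus_{n+m=\ell}\Tr(B_{n,m})\cong\bigoplus_{|\iota|=\ell}A_\iota$. The $\iota$-component of $y_\lambda\otimes y_\mu$ is $1$ if $(\lambda,\mu)$ is attached to $\iota$, and $0$ otherwise.
\end{Lem}

\begin{proof}
By Proposition \ref{semi}, $B_{n,m}$ is a product of matrix algebras over rings $k_{\lambda,\mu}$. Here $k_{\lambda,\mu}$ is the quotient of $k$ by the matrix entries of the relations \eqref{rel} on $W^\lambda\otimes W^\mu$. So $\Tr(B_{n,m})=\bigoplus k_{\lambda,\mu}$, with generators $y_\lambda\otimes y_\mu$.

In $k_{\lambda,\mu}$ we have $\alpha=q^{cn}$ for every extreme cell of $\lambda$, and $\beta=q^{cn}$ for every extreme cell of $\mu$. Different extreme cells have different contents. Hence $k_{\lambda,\mu}=0$ unless each diagram is a rectangle or empty. We apply Lemma \ref{theta} in three cases.

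Suppose that $\lambda=(r^p)$ and $\mu=((r')^{p'})$ are both nonempty. The relations $\alpha=q^{r-p}$ and $\beta=q^{r'-p'}$ give $(v^2q^{p+p'})^2=q^{p+r+p'+r'}$. So they make $1-v^2q^{p+p'}$ a unit, and the three relations are equivalent to
$$x^{2d}=q^{p-p'},\qquad v^2=q^{r-p'},\qquad v^2=q^{r'-p}.$$
Thus $k_{\lambda,\mu}=A_{(p,r,p',r')}$ if $p+r=p'+r'$, and $k_{\lambda,\mu}=0$ otherwise.

Suppose that $\lambda=(r^p)$ and $\mu$ is empty. The relations are $\alpha=q^{r-p}$ and $(v^2-q^{-p})(v^2-q^r)=0$. The two factors differ by a unit. So $k_{\lambda,\emptyset}=A_{(p,r,p+r,0)}\times A_{(p,r,0,p+r)}$.

Suppose that $\lambda$ is empty. The relations are $\beta=q^{r'-p'}$ and $(v^2-q^{-p'})(v^2-q^{r'})=0$. So $k_{\emptyset,\mu}=A_{(p'+r',0,p',r')}\times A_{(0,p'+r',p',r')}$.
\end{proof}

\begin{Lem}\label{int}
Let $(\lambda,\mu)$ be attached to $\iota\in I$. There is a linear map $\chi_\iota:S\to A_\iota$ with $\chi_\iota(Q_{\lambda,\mu})=1$. It vanishes on $F_{|\iota|-1}$, on the other $Q_{\nu,\xi}$ with $|\nu|+|\xi|=|\iota|$, and on $S_{d'}$ for $d'\ne d$.
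\end{Lem}

\begin{proof}
We may assume $A_\iota\ne0$. Then either $d\ne0$, or the second relation of $A_\iota$ is vacuous. So $A_\iota$ is a free $\cR$-module, and $A_\iota\otimes_\cR\Q(s)$ is reduced. Hence $A_\iota$ embeds in a finite product of fields $\F\supset\Q(s)$, in each of which $v=\pm s^{r'-p}$.

Over each such $\F$, the module $V=W^\lambda\otimes W^\mu$ is a module over $B_{|\lambda|,|\mu|}$. Let $y=y_\nu\otimes y_\xi\in\End(Y)$, where $Y=X_{|\nu|,|\xi|}$. Since $y$ is idempotent, $\chi_V(Q_{\nu,\xi})$ is the rank of $y$ on $L_V(Y)$. By \eqref{LV}, this is the rank of the map
$$f\otimes w\mapsto(g\mapsto gyfw).$$
By Lemma \ref{rescale}, the rank can be computed over $\Q(s)$ with $x=1$ and $v=s^{r'-p}$. So it is an integer $m_{\nu,\xi}$ which does not depend on $\F$.

Define $\chi_\iota:S(S^1\times D^2)\to A_\iota$ by $Q_{\nu,\xi}\mapsto m_{\nu,\xi}$. Its composite with each map $A_\iota\to\F$ is given by $\chi_V$, and so factors through $S$. These maps are jointly injective. Therefore $\chi_\iota$ factors through $S$, and its properties follow from Lemma \ref{ext}.
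\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{eps} and \ref{int}, the map $\chi=(\varepsilon,(\chi_\iota)_{\iota\in I})$ sends $F_\ell$ into $k\oplus\bigoplus_{|\iota|\le\ell}A_\iota$. It maps $F_0$ isomorphically onto $k$. For $\ell>0$, the composite
$$\bigoplus_{n+m=\ell}\Tr(B_{n,m})\twoheadrightarrow F_\ell/F_{\ell-1}\xrightarrow{\ \chi\ }\bigoplus_{|\iota|=\ell}A_\iota$$
is the isomorphism of Lemma \ref{gr}. So the second arrow is an isomorphism. Induction on $\ell$ finishes the proof.
\end{proof}

\section{Proof of Theorem 2}

(i) Fix $(n,m)\ne(0,0)$. Suppose $B_{n,m}\ne0$ over some field. By Proposition \ref{indep} there is an admissible pair other than $(\emptyset,\emptyset)$. Then $v^2$ is a power of $q$. This is clear under the first alternative in (c), and it follows from (a) or (b) under the second.

Let $k'$ be obtained from the universal ring $\Z[x^{\pm1},v^{\pm1},s^{\pm1},z^{-1}]$ by inverting all $v^2-q^N$. Over $k'$, the module $B_{n,m}$ is finitely generated and vanishes over every residue field, so it is zero. Thus over the universal ring, and hence over every $k$, some product of elements $v^2-q^N$ annihilates $B_{n,m}$. By \eqref{upper} and induction, some such product annihilates $F_\ell/F_0$. Since $\cT\cong S/F_0$, this proves (i).

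(ii) If all $v^2-q^N$ are invertible, then $\cT=0$ by (i). Otherwise $v^2=q^N$ for some $N$ in some residue field $\F$ of $k$. Take any nonempty rectangle $\lambda=(r^p)$ with $r-p=N$, and put $n=pr$. Then $W^\lambda\otimes W^\lambda$ is a $B_{n,n}$-module over $\F$. Indeed, $J_n$ and $J'_n$ act as $q^N=\alpha=\beta$, and $\Theta$ acts as zero by Lemma \ref{theta}. So $B_{n,n}$ has a simple module, and $F_{2n}\ne F_{2n-1}$ over $\F$ by Proposition \ref{indep}. This holds for infinitely many $n$, so $S\otimes_k\F$ has infinite dimension. \qed

\section{Proof of Theorem 3}

In this section $k$ is a field of characteristic zero. A {\em trace} on an algebra is a linear functional which vanishes on commutators. At a root of unity, $H_n$ can have traces which are not combinations of characters. We show that the relation $J_n=\alpha$ rules them out.

\begin{Prop}\label{radical}
Let $n>0$ and $\alpha\in k^\times$. If a trace $\tau$ on $H_n$ vanishes on the ideal generated by $J_n-\alpha$, then it vanishes on the radical of $H_n$.
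\end{Prop}

If $e=\infty$, the radical is zero. The eigenvalues of $J_n$ are powers of $q$, so $J_n-\alpha$ is invertible if $e<\infty$ and $\alpha^e\ne1$. We therefore assume that $2\le e<\infty$ and $\alpha^e=1$.

\subsection{Symmetric functions}
Let $\mathcal O=k[[h]]$, and deform $s$ to $\hat s=s\exp(h/2e)$. Let $Q_\lambda$ and $P_i$ be the Schur functions and the power sums, with coefficients in $k((h))$. Write $\partial_i=\partial/\partial P_i$.

The algebra $C_{\mathcal O}=\bigoplus_{i\ge0}\Tr(H_i)$ over $\mathcal O$ is a polynomial algebra on the classes $A_i$ of $T_{i-1}\cdots T_1\in H_i$ \cite{T88}. The map $\ch(f)=\sum_\lambda\operatorname{tr}(f|W^\lambda)Q_\lambda$ is an algebra homomorphism. The Frobenius formula for Hecke algebras \cite{Ra} says that
$$1+(\hat s-\hat s^{-1})\sum_{i\ge1}\ch(A_i)u^i=\exp\Bigl(\sum_{i\ge1}\frac{\hat s^i-\hat s^{-i}}{i}P_iu^i\Bigr).$$
The element $\hat s^i-\hat s^{-i}$ is a unit if $e\nmid i$, and is $h$ times a unit if $e\mid i$. Hence $\ch$ gives an identification
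$$C_{\mathcal O}=\mathcal O[\,P_i\ (e\nmid i),\ \gamma_j\ (j\ge1)\,],\qquad\gamma_j=hP_{ej}.$$
Reducing modulo $h$, we see that $C=\bigoplus_i\Tr(H_i)$ over $k$ is the polynomial algebra on the same generators. Let $\Gamma\subset C$ be the ideal generated by the $\gamma_j$.

\begin{Lem}\label{gamma}
A trace on $H_n$ which vanishes on the degree $n$ part of $\Gamma$ is a linear combination of irreducible characters.
\end{Lem}

\begin{proof}
The character of $W^\lambda$ extracts the coefficient of $Q_\lambda$. On a monomial containing some $\gamma_j$, this coefficient is divisible by $h$. So the Specht characters over $k$ vanish on $\Gamma$. By Proposition \ref{simple}, so do the irreducible characters. They are linearly independent. By Glaisher's identity, their number is the number of partitions of $n$ with no part divisible by $e$. This is the dimension of $C/\Gamma$ in degree $n$.
\end{proof}

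\subsection{Sliding a torus knot}

\begin{Lem}\label{torus}
Let $\tau$ be as in Proposition \ref{radical}, and let $1\le l\le n$ be prime to $e$. For $r\ge0$ and $f\in\Gamma^r$ of degree $n-l$, the trace $\tau$ vanishes on an element congruent modulo $\Gamma^{r+2}$ to
\begin{equation}\label{first}
2\sum_{ej<l}\gamma_jP_{l-ej}f+\sum_{ej>l}(ej-l)\,\gamma_j\,\partial_{ej-l}f.
\end{equation}
\end{Lem}

\begin{proof}
Put $a=n-l$ and
$$\pi=J_{a+1}T_{a+1}\cdots T_{n-1},\qquad\omega=T_{n-1}\cdots T_{a+1}.$$
Both commute with $H_a$. In the braid group, $\pi^l=J_{a+1}\cdots J_n$ and $\omega\pi=J_n$. Thus $\pi=\alpha\omega^{-1}$ modulo $J_n-\alpha$. Since $\alpha^e=1$,
\begin{equation}\label{slide}
\tau(g\pi^e)=\tau(g\omega^{-e})\qquad(g\in H_a).
\end{equation}

We compute both classes by the method of M.~Rosso and V.~Jones \cite{RJ}. Let $\kappa(\lambda)$ be the sum of the contents of $\lambda$. On $\Hom_{H_a}(W^\lambda,W^\nu)$, the element $\pi^l$ acts as $q^{\kappa(\nu)-\kappa(\lambda)}$. For the moment let $s$ be a positive real number. In the seminormal basis, $q^{-(\kappa(\nu)-\kappa(\lambda))/l}\pi$ depends continuously on $s$ and has order dividing $l$. So the traces of its powers are constant. At $s=1$ it is an $l$-cycle, and so is its $e$th power. Therefore the trace of $\pi^e$ on this space is
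$$q^{e(\kappa(\nu)-\kappa(\lambda))/l}\,\langle P_lQ_\lambda,Q_\nu\rangle.$$
The pairing vanishes unless $\nu/\lambda$ is a border strip, say with contents $c,\dots,c+l-1$. The power of $q$ is then $s^{e(2c+l-1)}$. So we have an identity of Laurent polynomials, and we may substitute $\hat s$. The power becomes $\eta\exp(h(\kappa(\nu)-\kappa(\lambda))/l)$, where $\eta=s^{e(l-1)}=\pm1$.

Define $K$ by $KQ_\lambda=\kappa(\lambda)Q_\lambda$. Regard $P_l$ as a multiplication operator, and put $U_\pm=\exp(\pm\tfrac hl\ad K)(P_l)$. We have proved the first of the formulas
\begin{equation}\label{U}
\ch(g\pi^e)=\eta\,U_+(\ch g),\qquad\ch(g\omega^{-e})=\eta\,(\ch g)\,U_-(1).
\end{equation}
The second follows from the same argument in $H_l$, where $\omega^l$ is the full twist.

Now $K$ is the cut-and-join operator \cite{Go}:
$$K=\tfrac12\sum_{i,j\ge1}\bigl((i+j)P_iP_j\partial_{i+j}+ijP_{i+j}\partial_i\partial_j\bigr).$$
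Hence
$$\tfrac1l[K,P_l]=\tfrac12\sum_{i+j=l}P_iP_j+\sum_{i\ge1}iP_{l+i}\partial_i.$$
As $K$ is cubic, $(\ad K)^b(P_l)$ is a rational combination of monomials in the $P_i,\partial_i$ with at most $b+1$ factors. Each monomial raises degree by $l$. Since $e\nmid l$, it has a factor whose index is not divisible by $e$. So it has at most $b$ factors $P_{ej}=h^{-1}\gamma_j$. Also $\partial_{ej}=h\,\partial/\partial\gamma_j$. It follows that $h^b$ times such a monomial preserves $C_{\mathcal O}$. Modulo $h$ it is either zero, or a product of $b$ factors $\gamma_j$ with one $P_i$ or $\partial_i$ such that $e\nmid i$.

So the $b$th term of the series $U_\pm$ maps $\Gamma^r$ into $\Gamma^{r+b}$ in $C$. By \eqref{slide} and \eqref{U}, $\tau$ vanishes on $U_+(f)-fU_-(1)$. The terms with $b=0$ cancel, and those with $b=1$ give \eqref{first}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{radical}]
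By Lemma \ref{gamma} it suffices to show that $\tau$ vanishes on every monomial of degree $n$ in $\Gamma$. Suppose not. Among such monomials $w$ with $\tau(w)\ne0$, maximize first the number of factors $\gamma$, then the number of factors $P$, and then the largest $j$ such that $\gamma_j$ divides $w$.

Write $w=\gamma_jw'$, and apply Lemma \ref{torus} with $l=ej-1$ and $f=P_1w'$. The term $\gamma_j\partial_1f$ of \eqref{first} is a positive integer multiple of $w$. The terms of the first sum have as many factors $\gamma$ as $w$, and two more factors $P$. The other terms of the second sum have as many factors of each kind as $w$, and contain some $\gamma_{j'}$ with $j'>j$. The error terms have more factors $\gamma$. By maximality, $\tau$ vanishes on all of these. Since $k$ has characteristic zero, $\tau(w)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\tau$ be a trace on $B_{n,m}$. For fixed $g\in H_m$, apply Proposition \ref{radical} to $f\mapsto\tau(f\otimes g)$. This shows that $\tau$ vanishes on $\rad(H_n)\otimes H_m$. Similarly it vanishes on $H_n\otimes\rad(H_m)$. So $\Tr(B_{n,m})$ is spanned by the primitive idempotents $y_\lambda\otimes y_\mu$.

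If $(\lambda,\mu)$ is not admissible, this idempotent kills every simple $B_{n,m}$-module, so it is zero in $B_{n,m}$. By \eqref{upper} and Proposition \ref{indep}, the admissible $Q_{\lambda,\mu}$ with $|\lambda|+|\mu|=\ell$ form a basis of $F_\ell/F_{\ell-1}$ for every $\ell$.
\end{proof}

\section{Proof of Theorem 4}

Let $k=\Z[x^{\pm1},v^{\pm1},s^{\pm1},z^{-1}]$, $k_1=\Z[x^{\pm1},s^{\pm1},z^{-1}]$ and $\K=\Q(x,s)$. The ring
$$\Lambda=k_1[t]/(t^2-zt-1)=k_1\oplus k_1t$$
embeds in $\K^2=\K\times\K$ by $t\mapsto(s,-s^{-1})$. Make it a $k$-algebra by
$$v\mapsto t^3=z+(z^2+1)t.$$
Since $t^{-3}=t^3-z^3-3z$, the image of $k$ is $\Lambda_0=k_1\oplus(z^2+1)k_1t$.

\begin{Lem}\label{cusp}
There are a $k$-linear map $\chi:S\to\Lambda$ and elements $y,y'\in S$ such that $\chi(y)=1$ and $y'=ty$ in $S\otimes_k\K^2$.
\end{Lem}

\begin{proof}
In the first factor of $\K^2$ we have $v^2=q^3$. The only admissible pair with $0<|\lambda|=|\mu|\le4$ is then $\lambda=\mu=(4)$. In the second factor $v^2=q^{-3}$, and the only such pair is $\lambda=\mu=(1^4)$. Let $V_1,V_2$ be the corresponding one-dimensional $B_{4,4}$-modules. Every $T_i$ acts on them as $s$ and $-s^{-1}$ respectively. Put $\chi=(\chi_{V_1},\chi_{V_2}):S\to\K^2$.

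The image of \eqref{LV} formed over $k_1$ is a finitely generated $k_1$-module. It spans $L_{V_1}(Y)$ and is stable under tangles. So for a link $L$, the value $\chi_{V_1}(L)$ is integral over $k_1$. As $k_1$ is integrally closed, $\chi_{V_1}(L)=f(s)$ for a Laurent polynomial $f$ over $\Z[x^{\pm1},z^{\pm1}]$. The automorphism $s\mapsto-s^{-1}$ of $\K$ fixes $x$ and $z$, and carries the first construction to the second. Hence $\chi_{V_2}(L)=f(-s^{-1})$, and $\chi(L)=f(t)\in\Lambda$.

Let $y$ and $y'$ be the components in $\cT$ of the closures of $1\otimes1$ and $T_1\otimes1\in H_4\otimes H_4$. Then $\chi(y)=1$ and $\chi(y')=t$. Over each factor of $\K^2$, the space $F_8\cap S_0$ has dimension $2$ by the proof of Theorem \ref{T3}, and $\varepsilon$ and $\chi$ are independent on it. Both vanish on $y'-ty$, so $y'=ty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\zeta\in\F_9$ satisfy $\zeta^2=-1$. Define $\psi:\Lambda\to\F_9$ by $x\mapsto1$ and $s,t\mapsto\zeta$. Then $\psi(z^2+1)=-3=0$. Since $\zeta=-\zeta^{-1}$, the map $\psi$ factors through each of the two projections $\Lambda\to k_1$. So an element of $\Lambda$ outside $\ker\psi$ is invertible in $\K^2$.

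Suppose that $S=\bigoplus_ikg_i$. Write $y=\sum a_ig_i$ and $y'=\sum a'_ig_i$, and use the same letters for the images of $a_i,a'_i$ in $\Lambda_0$. Since $\sum a_i\chi(g_i)=1$, there is an $i$ with $\psi(a_i)\ne0$ and $\psi(\chi(g_i))\ne0$. Project the equation $y'=ty$ to the $i$th summand and apply $\chi$. This gives $a'_i\chi(g_i)=ta_i\chi(g_i)$. Hence $ta_i=a'_i\in\Lambda_0$.

Write $a_i=u+(z^2+1)u't$ with $u,u'\in k_1$. The coefficient of $t$ in $ta_i$ is $u+z(z^2+1)u'$. It is divisible by $z^2+1$, and therefore so is $u$. Thus $\psi(a_i)=0$, a contradiction.

For the unframed module, omit $x$ from $k_1$ and $\K$, and send $x=v$ to $t^3$. The argument is otherwise unchanged. The last assertion follows because a change of rings takes a direct sum of cyclic modules to a direct sum of cyclic modules.
\end{proof}

{\em Remark.} Theorem \ref{T3} fails over $\F_9$ with $x=1$, $s=\zeta$ and $v=\zeta^3$. In the ring $\Lambda\otimes_{k_1}\F_9=\F_9[t]/(t-\zeta)^2$ we have $t^3=\zeta^3$. So $\chi$ induces a linear map from the skein module over $\F_9$ to this ring. On closures of elements of $H_4\otimes H_4$ it is given by the algebra homomorphism $T_i\mapsto t$. It is therefore $0$ or $1$ on every $Q_{\lambda,\mu}$ with $|\lambda|+|\mu|\le8$, while its value on $y'$ is $t\notin\F_9$. By Proposition \ref{indep}, no larger pair can occur in an expansion of $y'\in F_8$. So $y'$ is not in the span of the admissible $Q_{\lambda,\mu}$.

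\end{document}
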